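\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Delaunay Triangulations with Two Ears]{Delaunay Triangulations with Two Ears in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a simplicial $d$-polytope, the two facets that meet in a ridge determine
a sphere. Schatteman claimed that this sphere is empty for at least $d$
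ridges. The best lower bound that has been proved is two, which was known to be
attained for $d \le 3$. We show that it is attained in every dimension.
We also improve the lower bound on the number of such spheres that are empty
or full from $d+1$ to the optimal $d+2$. For polytopes with weighted
vertices, $d+2$ remains optimal when ridges are counted instead of spheres.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{four-vertex theorem} says that the curvature of a smooth closed
convex curve in the plane has at least four local extrema \cite{Muk}.
In a stronger form, it provides two osculating circles that lie inside the
curve and two that enclose it \cite{Bose}. The version for convex polygons
concerns the circles through three consecutive vertices, of which at least two
contain no other vertex and at least two contain all of them.
The reason is that every triangulation of a polygon has two \emph{ears}
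\cite{Meisters}, and this applies to the Delaunay triangulation as well as to
its farthest-point counterpart. In 1990, Schatteman \cite{Sch} extended the
statement to polytopes, with the dimension taking the place of the number
two. His proof turned out to have a gap \cite{AGMT}, which left open
how many ears there must be in higher dimensions.

\subsection{Results}
Let $P$ be a simplicial $d$-polytope in $\R^d$ other than a simplex.
Each ridge of $P$ lies in two facets, which together have $d+1$ vertices.
The sphere through these vertices is the \emph{neighboring sphere} of the ridge.
We call the ridge and its sphere \emph{empty} if no vertex of $P$ is inside the
sphere, \emph{full} if no vertex is outside, and \emph{extremal} in either case.
Empty ridges correspond to ears of the Delaunay triangulation, that is, to
simplices with two or more facets on the boundary of $P$.

Schatteman claimed that a polytope in general position has at least $d$ empty
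ridges and at least $d$ full ridges. Akopyan, Glazyrin, Musin, and Tarasov
\cite{AGMT} proved that there are at least two of each kind, and at least $d+1$
altogether. Recently, Musin \cite{Musin26} found a $3$-polytope with only two
empty edges. Our main result determines the minimum number of empty ridges
in all dimensions. It does not grow with $d$.

\begin{theorem*}[Two Ears Theorem]
For every $d \ge 2$, there is a simplicial $d$-polytope with $8d-10$ vertices
in general position that has exactly two empty ridges.
Its Delaunay triangulation has exactly two ears.
\end{theorem*}

The number of extremal spheres of both kinds does grow with the dimension.
Here we improve the known bound by one, so that it contains the
polygonal four-vertex theorem as the case $d=2$.
The vertices may carry weights, which amounts to replacing the two Delaunay
triangulations by an arbitrary regular triangulation and its opposite.

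\begin{theorem*}[Extremal Spheres Theorem]
A simplicial $d$-polytope other than a simplex, with possibly weighted vertices
in general position, has at least $d+2$ distinct extremal neighboring spheres.
At least two of them are empty and at least two are full.
\end{theorem*}

Polytopes with $d+2$ vertices show that this bound is optimal.
However, these polytopes have at least $d^2$ extremal ridges, because
many ridges share a sphere.
Using the Two Ears Theorem, we show that in the weighted setting the bound is
also optimal for ridges.

\begin{theorem*}[Weighted Sharpness Theorem]
For every $d \ge 2$, there is a simplicial $d$-polytope with weighted vertices
in general position that has exactly two empty and exactly $d$ full ridges.
There is another one with exactly $d$ empty and exactly two full ridges.
\end{theorem*}

Hence no argument that works for arbitrary weights can guarantee more
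than $d+2$ extremal ridges. Without weights, we determine neither the minimum
number of full ridges nor the minimum number of extremal ridges.

We prove the Two Ears Theorem by induction on the dimension.
Passing to a bipyramid doubles each of the two empty ridges, and we merge the
two copies by stacking three new vertices. The difficulty is that the new
vertices have no weights to adjust, so their positions alone decide which
spheres contain them. We control these positions with a single inequality,
which the merging step both uses and reproduces one dimension higher.

\subsection{Related work}
Surveys of discrete four-vertex theorems can be found in
\cite{Musin04} and \cite[Section 21]{Pak}.
Schatteman's argument and the bounds in \cite{AGMT} are based on the line
shellings of Bruggesser and Mani \cite{BM}. The same bounds are stated for
regular triangulations in the arXiv version of \cite{Musin04}.
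The proof of the bound $d+1$ in \cite{AGMT} in effect takes the convex hull of
the centers of all empty and full circumspheres.
We obtain $d+2$ by keeping track of the radii as well.

The closest predecessor of our construction is the example in
\cite[Theorem 1.1]{Musin26}, which has eight vertices and is verified from
its coordinates. Each of its two ears is spanned by an edge and by two vertices
stacked on the facets at that edge, and our ears have the same form.
That paper also gives lower bounds for spheres that are extremal in a
weaker, local sense.

We treat the conditions that a possibly weighted point lies inside or outside a
sphere as linear constraints on the sphere, and we argue with the signs of the
coefficients in affine combinations. This is the technique with which Bauer
and Edelsbrunner \cite[Section 4]{BE} analyze the radius functions of \v{C}ech
and Delaunay complexes. The gluing in Section~\ref{sec:cons} is the
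connected sum of polytopes; see \cite{RG}.

\subsection{Outline}
Section~\ref{sec:back} fixes the terminology for polytopes, spheres, and ears.
Section~\ref{sec:lower} proves the lower bounds.
Section~\ref{sec:block} develops tools for showing that a ridge is not empty,
and Section~\ref{sec:constr} uses them to construct polytopes with two ears.
Section~\ref{sec:cons} derives the result for weighted vertices.
Section~\ref{sec:disc} lists the remaining questions.

\section{Background}
\label{sec:back}

We need only basic facts about convex polytopes \cite{Ziegler} and
regular triangulations \cite{DRS}, which we collect in this section.

\subsection{Polytopes}
By a \emph{$d$-polytope} we mean a full-dimensional simplicial convex polytope
in $\R^d$, with $d \ge 2$, that is not a simplex.
We identify a face with its set of vertices, so a \emph{facet} has $d$
elements and a \emph{ridge} has $d-1$. We abbreviate $A \cup \{v\}$ to $A+v$
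and $A \setminus \{v\}$ to $A-v$.

For a facet $G$ of $P$, let $h_G$ be the signed distance from its hyperplane,
positive in the interior of $P$. A point $u$ is \emph{beneath} $G$ if
$h_G(u)>0$ and \emph{beyond} $G$ if $h_G(u)<0$. It can be \emph{stacked} on $G$
if it is beyond $G$ and beneath all other facets.
Such points exist arbitrarily close to every point of $\conv G$.
Stacking $u$ means passing to the convex hull of $P$ and $u$.
This replaces $G$ by the facets $G-v+u$, for $v \in G$, and keeps all other
facets. It also keeps all vertices and ridges, and it creates no edge between
two old vertices.

\subsection{Spheres}
A \emph{sphere} with center $c$ and squared radius $\rho \in \R$ is
represented by its \emph{power function}, $\pi(p) = \norm{p-c}^2 - \rho$.
Any two power functions differ by an affine function, so together they form an
affine space of dimension $d+1$.
A vertex $v$ with \emph{weight} $w_v$ lies \emph{inside}, \emph{on}, or
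\emph{outside} the sphere if $\pi(v)-w_v$ is negative, zero, or positive.
In the unweighted case, all weights are zero. If $A$ consists of $d+1$ affinely
independent points, we write $\pi_A$ for the power function of the unique
sphere on which they lie. The vertices of $P$ are in \emph{general position} if
no $d+2$ of them lie on a common sphere.

If $p = \sum \lambda_v v$ with $\sum \lambda_v = 1$, then every power function
satisfies
\begin{equation}
\label{eq:power}
  \pi(p) = \sum \lambda_v \pi(v) - \sum \lambda_v \norm{v-p}^2 .
\end{equation}
In particular, a power function that is non-positive on a set of points is
negative at every other point of their convex hull.

\subsection{Triangulations and ears}
Assume general position, and lift each vertex $v$ to the \emph{height}
$\eta_v = \norm{v}^2 - w_v$. A sphere corresponds to the graph of the affine
function $\norm{p}^2 - \pi(p)$, and a vertex is inside the sphere iff its lifted
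copy is below this graph. The convex hull of the lifted vertices is a
simplicial polytope of dimension $d+1$. None of its facets is vertical, because
$P$ is simplicial. Its lower facets project to the $d$-simplices whose spheres
have no vertex inside. We call these simplices \emph{empty}, and they form the
\emph{Delaunay triangulation} of $P$. Its upper facets project to the
\emph{full} simplices, whose spheres have no vertex outside, and they form the
\emph{farthest-point Delaunay triangulation}. Both triangulations use all
vertices. By general position, no simplex is both empty and full, and
different simplices have different spheres.

An \emph{ear} is an empty or full simplex of which at least two facets are
facets of $P$. Any two such facets meet in a ridge whose neighboring sphere is
the sphere of the ear. Conversely, the two facets at an extremal ridge span an
ear. The ears are therefore in bijection with the distinct extremal neighboring
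spheres, and an ear with $b$ facets on the boundary accounts for
$\binom{b}{2}$ ridges.

\section{Lower Bounds}
\label{sec:lower}

In this section, $P$ is a $d$-polytope with weighted vertices in general
position. We regard the spheres of its empty and full simplices as points in
the affine space of power functions, and we write $\Sigma$ for their convex hull.

\subsection{Multipliers}
The first step is to show that only ears give rise to vertices of $\Sigma$.

\begin{lemma}[Multiplier Lemma]
\label{lem:mult}
If an empty or full simplex $\sigma$ is not an ear, then $\pi_\sigma$ is a
convex combination of the power functions of other empty or full simplices.
\end{lemma}
\begin{proof}
Suppose $\sigma$ is empty; in the other case all signs are reversed.
Label its vertices $a_0, \dots, a_d$ such that $\sigma - a_i$ is not a facet
of $P$ for $1 \le i \le d$, and let $\lambda_0, \dots, \lambda_d$ be the
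barycentric coordinates with respect to $\sigma$.
For $i \ge 1$, there is a second empty simplex, $\sigma_i$, that contains
$\sigma - a_i$. Since $a_i$ is outside its sphere, we have
$\pi_{\sigma_i} - \pi_\sigma = c_i \lambda_i$ with $c_i > 0$.

Next, choose a full simplex $\tau$ that contains $a_0$.
The affine function $\pi_\tau - \pi_\sigma$ vanishes at $a_0$ and is
non-positive at the other vertices of $\sigma$. It is thus equal to
$-\sum_{i \ge 1} b_i \lambda_i$ with $b_i \ge 0$. Hence
\[
  (\pi_\tau - \pi_\sigma)
  + \sum_{i=1}^d \frac{b_i}{c_i} \, (\pi_{\sigma_i} - \pi_\sigma) = 0 ,
\]
and solving for $\pi_\sigma$ gives the convex combination.
\end{proof}

\subsection{Counting vertices}
It remains to count the vertices of $\Sigma$. The second sentence of the next
theorem is \cite[Theorem 7.1]{AGMT}, and we include the short argument.

\begin{theorem}[Extremal Spheres Theorem]
\label{thm:lower}
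A $d$-polytope with possibly weighted vertices in general position has at least
$d+2$ distinct extremal neighboring spheres.
At least two of them are empty and at least two are full.
\end{theorem}
\begin{proof}
Take an empty simplex $\sigma$ with barycentric coordinates
$\lambda_0, \dots, \lambda_d$. In the lifted polytope, the facet above $\sigma$
is adjacent to $d+1$ other facets, lower or upper.
Their power functions are $\pi_\sigma + c_i \lambda_i$ with $c_i \neq 0$, for
$0 \le i \le d$. So $\Sigma$ has dimension $d+1$ and therefore at least $d+2$
vertices. All of them belong to ears by the Multiplier Lemma~\ref{lem:mult}.

If $\sigma$ is empty and $\tau$ is full, then $\pi_\sigma - \pi_\tau$ is a
non-zero affine function that is non-negative at all vertices, so it is positive
in the interior of $P$. For an interior point $p$, every vertex of $\Sigma$ that
maximizes $\pi(p)$ thus belongs to an empty ear. Let $\sigma$ be one such ear,
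and now choose $p$ in the interior of $\conv \sigma$. There is an empty simplex
$\sigma' \neq \sigma$, because $P$ is not a simplex. The function
$\pi_{\sigma'} - \pi_\sigma$ is non-zero and non-negative on $\sigma$, so it is
positive at $p$. The maximum for this $p$ therefore gives a second empty ear.
Minimizing instead gives two full ears.
\end{proof}

\section{Blocking Ridges}
\label{sec:block}

In this section and the next, all weights are zero, and we do not assume general
position. We call a ridge \emph{blocked} if it is not empty, that is, if some
vertex lies inside its neighboring sphere. A blocked ridge stays blocked under
small perturbations of the vertices. It also stays blocked when we stack a
vertex on a facet that does not contain the ridge.

\subsection{The sphere of a facet}
Let $G$ be a facet of $P$. The functions $\pi_{G+a}$, for the vertices
$a \notin G$, differ from each other by multiples of $h_G$. One of them is
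therefore at least as large as all others everywhere on $P$, and we denote it by
$\pi_G$. In other words,
\begin{equation}
\label{eq:max}
  \pi_G(p) = \max_{a \notin G} \, \pi_{G+a}(p) \qquad \text{for all } p \in P .
\end{equation}
This function is non-negative at all vertices, and it vanishes on $G$ and at one
or more additional vertices. By \eqref{eq:max}, its values on $P$ can only
increase when we add vertices to the polytope, as long as $G$ remains a facet.

\begin{lemma}[Blocking Lemma]
\label{lem:block}
Let $G$ be a facet, and let $u$ be a point with $\pi_G(u) \, h_G(u) > 0$.
Then a vertex of $P$ lies inside the sphere through $G+u$.
Moreover, the ridge $K$ between $G$ and an adjacent facet $K+a$ is blocked iff
$\pi_G(a) > 0$.
\end{lemma}
\begin{proof}
We have $\pi_{G+u} = \pi_G - c \, h_G$ with $c = \pi_G(u)/h_G(u) > 0$.
This is negative at every vertex that is not in $G$ and at which $\pi_G$
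vanishes. Setting $u=a$ shows that $K$ is blocked if $\pi_G(a)>0$.
If $\pi_G(a) = 0$, then $\pi_{G+a} = \pi_G$, so $K$ is empty.
\end{proof}

\subsection{Stacking}
When $u$ is stacked on $G$, all ridges that contain $u$ have the same
neighboring sphere, namely the one through $G+u$. The ridge between $G$ and an
adjacent facet $G'$ receives the sphere through $G'+u$.
No other neighboring sphere changes.

\begin{lemma}[Stacking Lemma]
\label{lem:stack}
Let $p$ be a point of $\conv G$ that is not a vertex. If $u$ can be stacked on
$G$ and is sufficiently close to $p$, then a vertex of $P$ lies inside
\begin{enumerate}[(i)]
\item the sphere through $G+u$, and
\item the sphere through $G'+u$, for every facet $G'$ adjacent to $G$
  with $\pi_{G'}(p) > 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:power} we have $\pi_G(p)<0$. So $\pi_G(u)$ and $h_G(u)$ are both
negative, while $\pi_{G'}(u)$ and $h_{G'}(u)$ are both positive.
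Now apply the Blocking Lemma~\ref{lem:block}.
\end{proof}

\subsection{Escaping from spheres}
To use the second claim, we need points on a face that are outside several
spheres at once. The following inequality provides a whole ray of them.

\begin{lemma}[Escape Lemma]
\label{lem:escape}
Let $A$ be a non-empty set of points and $y \notin A$ a point such that $A+y$
is affinely independent. Suppose the numbers $\gamma_v > 0$ satisfy
$\sum_{v \in A} \norm{v-y}^2 / \gamma_v < 1$, and set
\[
  p(t) = y + t \sum_{v \in A} \frac{v-y}{\gamma_v} .
\]
If a power function $\pi$ vanishes on $A+y-v$ and satisfies
$\pi(v) \ge \gamma_v$, for some $v \in A$, then $\pi(p(t)) > 0$ for all $t>0$.
\end{lemma}
\begin{proof}
Write $p(t) = y + t\delta$, and let $\kappa<1$ be the sum in the assumption.
The barycentric coordinate of $p(t)$ at $a \in A$ is
$\lambda_a = t/\gamma_a$, and
\begin{equation}
\label{eq:depth}
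  \sum_{a \in A+y} \lambda_a \norm{a-p(t)}^2
  = \sum_{a \in A} \lambda_a \norm{a-y}^2 - \norm{p(t)-y}^2
  = t \kappa - t^2 \norm{\delta}^2 .
\end{equation}
With \eqref{eq:power}, we get
$\pi(p(t)) \ge t - t\kappa + t^2 \norm{\delta}^2 > 0$.
\end{proof}

\section{The Construction}
\label{sec:constr}

We now prove the Two Ears Theorem. We first formulate the induction hypothesis,
then describe the operation that merges two empty ridges, and finally combine
this operation with the passage to a bipyramid.

\subsection{Tips}
Suppose a vertex $y$ of a $d$-polytope has exactly $d$ neighbors, and write
$B$ for the set of these neighbors. The facets that contain $y$ are then
$H_v = B - v + y$, for $v \in B$.

\begin{definition}[Tip]
\label{def:tip}
Let $s \in B$ and $R = B-s$. The pair $(y,R)$ is a \emph{tip} if
$\pi_{H_v}(v) > 0$ for all $v \in R$, and
\begin{equation}
\label{eq:tip}
  \sum_{v \in R} \frac{\norm{v-y}^2}{\pi_{H_v}(v)} < 1 .
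\end{equation}
A polytope is \emph{two-tipped} if it has tips $(y,R)$ and $(\bar y, \bar R)$
such that
\begin{enumerate}[(a)]
\item no vertex of $R+y$ is equal or adjacent to a vertex of $\bar R + \bar y$,
  and
\item every ridge other than $R$ and $\bar R$ is blocked.
\end{enumerate}
\end{definition}

Note that $R+y = H_s$ is a facet and $R$ is a ridge. By \eqref{eq:max}, a tip
remains a tip when we stack a vertex on a facet that does not contain $y$.

\begin{lemma}[Hexagon Lemma]
\label{lem:hex}
There is a two-tipped hexagon.
\end{lemma}
\begin{proof}
Take the vertices $r = (-3,0)$, $y = (-1,1)$, $s = (1,1)$, $\bar r = -r$,
$\bar y = -y$, $\bar s = -s$, which are listed in cyclic order.
The circle through $y, s, \bar y$ has the power function $\norm{p}^2-2$.
For the edge $H = \{y,s\}$, equation \eqref{eq:max} therefore gives
$\pi_H(r) \ge 7$ and $\pi_H(\bar r) \ge 7$. By the Blocking
Lemma~\ref{lem:block}, the ridges $\{y\}$ and $\{s\}$ are blocked.
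Since $\norm{r-y}^2 = 5 < 7$, the pair $(y,\{r\})$ is a tip.
By symmetry, $\{\bar y\}$ and $\{\bar s\}$ are blocked and
$(\bar y, \{\bar r\})$ is a tip. Condition (a) is clear from the cyclic order.
\end{proof}

\subsection{Merging two ridges}
The next lemma is the core of the argument. Its assumptions describe what
becomes of a tip in a bipyramid with apices $g_0$ and $g_1$.
There, the ridge $R$ has the two copies $R+g_0$ and $R+g_1$.
The lemma blocks both, at the price of a single ridge.

\begin{lemma}[Merging Lemma]
\label{lem:merge}
Let $Q$ be a $(d+1)$-polytope, $d \ge 2$. Let $y$ be a vertex with neighbors
$B + g_0 + g_1$, where $|B| = d$, such that the facets containing $y$ are
$H_v + g_i$ for $v \in B$ and $i \in \{0,1\}$, with $H_v = B-v+y$.
Fix $s \in B$ and $r \in B-s$, and write $R = B-s$ and $T = R+y$.
Assume that there are positive numbers $\gamma_v$, for $v \in R + g_1$,
such that
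\begin{enumerate}[(I)]
\item $\pi_{H_v+g_i}(v) \ge \gamma_v$ for all $v \in R$ and $i \in \{0,1\}$,
  and $\pi_{H_r+g_0}(g_1) \ge \gamma_{g_1}$,
\item $\sum_{v \in R+g_1} \norm{v-y}^2/\gamma_v < 1$, and
\item the ridge $B-r+g_1$ is blocked.
\end{enumerate}
Then we can stack one vertex on each of the three facets
\[
  N = H_r + g_1, \qquad G_0 = T+g_0, \qquad G_1 = T+g_1
\]
such that the following holds in the resulting polytope.
\begin{enumerate}[(i)]
\item Every ridge other than $T$ that contains a new vertex or is a subset of
  $N$, $G_0$, or $G_1$ is blocked.
\item If $u_1$ is the vertex stacked on $G_1$, then $(u_1,T)$ is a tip.
\end{enumerate}
\end{lemma}
\begin{proof}
The first new vertex, $m$, blocks $R+g_1$ but may leave the ridge
$K = G_1 - r$ empty in its place. The other two, $u_0$ and $u_1$, lie near a line
through $y$ in the affine hull of $T$. They are arranged so that $u_1$ blocks
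$R+g_0$ and $u_0$ blocks $K$.

\medskip\noindent
\emph{Step 1: the vertex $m$.}
The facets $N$ and $G_1$ meet in the ridge $K$. The other facets adjacent to
$N$ are $H_v+g_1$ for $v \in R-r$, the facet $H_r+g_0$, and a facet $N'$ that
meets $N$ in $N - y = B-r+g_1$.
We apply the Escape Lemma~\ref{lem:escape} to $y$ and $A = R-r+g_1$, which is
possible by (II). Note that $A+y = K$. By (I), the resulting ray is outside the
spheres of $H_v+g_1$, for $v \in R-r$, and outside the sphere of $H_r+g_0$.
By (III) and the Blocking Lemma~\ref{lem:block}, we have $\pi_{N'}(y)>0$.
A point $q$ on the ray close to $y$ thus lies in the relative interior of
$\conv K$, and $\pi_{G'}(q)>0$ for every facet $G' \neq G_1$ adjacent to $N$.

Stack a vertex $m$ on $N$ close to $q$, and call the new polytope $Q_1$.
By the Stacking Lemma~\ref{lem:stack}, all ridges that contain $m$ are blocked in
$Q_1$, and so are all ridges in $N$ other than $K$. None of these ridges is
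a subset of $G_0$ or $G_1$, so they remain blocked in what follows.

The ridge $R+g_1$ is not a subset of $N$, so it keeps its neighboring sphere.
This sphere passes through $G_1 \supseteq K$, which implies that $q$ is inside
it. We choose $m$ so close to $q$ that $m$ is inside as well.
Then $R+g_1$ is blocked in $Q_1$.

\medskip\noindent
\emph{Step 2: the vertices $u_0$ and $u_1$.}
The facets $G_0$ and $G_1$ of $Q_1$ meet in the ridge $T$. For $v \in T$, let
$X_{i,v}$ be the facet of $Q_1$ that meets $G_i$ in $G_i - v$. We have
$X_{1,r} = K+m$, and $X_{i,v} = H_v+g_i$ for all other pairs with $v \in R$.
For the latter facets, the inequalities in (I) still hold in $Q_1$.
Since $G_1 - y = R+g_1$ is blocked, we also have $\pi_{X_{1,y}}(y)>0$.

Let $p(t)$ be the ray that the Escape Lemma~\ref{lem:escape} gives for $y$ and
$A=R$. Choose $0 < t_0 < t_1$ so small that $p_0 = p(t_0)$ and $p_1 = p(t_1)$
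lie in the relative interior of $\conv T$ and $\pi_{X_{1,y}}(p_1)>0$.
We then have
\begin{equation}
\label{eq:outside}
  \pi_{X_{i,v}}(p_i) > 0
  \qquad \text{unless } (i,v) = (0,y) \text{ or } (i,v) = (1,r) .
\end{equation}
For a small $\varepsilon>0$, define
\begin{align*}
  u_0 &= p_0 + 2\varepsilon (g_0-y) - \varepsilon (g_1-y), \\
  u_1 &= p_1 - \varepsilon (g_0-y) + 2\varepsilon (g_1-y).
\end{align*}
Let $\lambda_a$ be the barycentric coordinates with respect to the
$(d+1)$-simplex $T+g_0+g_1$. The functions $h_{G_0}$ and $h_{G_1}$ are positive
multiples of $\lambda_{g_1}$ and $\lambda_{g_0}$, respectively, and $p_0$ and
$p_1$ are beneath all other facets. So for small $\varepsilon$, each $u_i$ can be
stacked on $G_i$ in $Q_1$, and $\lambda_v(u_i)>0$ for all $v \in T$.

Stacking $u_0$ creates the facets $T+u_0$ and $G_0-v+u_0$, for $v \in T$.
Their signed distance functions are positive multiples of
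\[
  \lambda_{g_0} + 2\lambda_{g_1}
  \qquad \text{and} \qquad
  \lambda_v(u_0) \, \lambda_{g_1} + \varepsilon \lambda_v .
\]
All of these functions are positive at $u_1$, so we can go on to stack $u_1$
on $G_1$. Call the result $Q_2$.

In $Q_2$, the ridges that contain $u_i$ have the sphere through $G_i+u_i$, and
the ridge $G_i-v$ has the sphere through $X_{i,v}+u_i$.
We apply the Stacking Lemma~\ref{lem:stack} in $Q_1$, once to $u_0$ and once to
$u_1$. By \eqref{eq:outside}, it shows for small $\varepsilon$ that all these
ridges are blocked, except possibly $G_0-y = R+g_0$ and $G_1-r = K$.

To deal with these two ridges, we let $\varepsilon$ go to zero. Since $p_i$ is
beneath $X_{i,v}$, the sphere through $X_{i,v}+u_i$ converges to the sphere
through $X_{i,v}+p_i$. The ray $p(t)$ passes through $y$, $p_0$, $p_1$, and a
point $p^* \in \conv R$, in this order.
\begin{itemize}
\item The limit sphere of $R+g_0$ passes through $p_0$ and through $R$.
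  Its power function is thus non-positive at $p_0$ and $p^*$, and hence negative
  at $p_1$. So for small $\varepsilon$, the vertex $u_1$ blocks $R+g_0$.
\item The limit sphere of $K$ passes through $y$ and $p_1$, so its power
  function is negative at $p_0$. For small $\varepsilon$, the vertex $u_0$
  blocks $K$.
\end{itemize}
This proves (i).

\medskip\noindent
\emph{Step 3: the new tip.}
The neighbors of $u_1$ in $Q_2$ are the $d+1$ vertices of $T+g_1$. Write
$\gamma'_v = \pi_{G_1-v+u_1}(v)$ for $v \in T$. We need to show that these
numbers are positive and that
$\sum_{v \in T} \norm{v-u_1}^2/\gamma'_v < 1$. Set
\[
  D(p) = \sum_{a \in T+g_0+g_1} \lambda_a(p) \norm{a-p}^2 .
\]
By \eqref{eq:max}, every vertex that is not in the facet $G_1-v+u_1$ gives a
lower bound on $\gamma'_v$. We first use $g_0$. The sphere through
$G_1-v+u_1+g_0$ passes through $u_1$ and through all vertices of $T+g_0+g_1$
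other than $v$. Evaluating \eqref{eq:power} at $u_1$ gives
\begin{equation}
\label{eq:weak}
  \gamma'_v \ge \frac{D(u_1)}{\lambda_v(u_1)}
  \longrightarrow \frac{D(p_1)}{\lambda_v(p_1)} =: \theta_v > 0
  \qquad \text{as } \varepsilon \to 0 .
\end{equation}
These limits are exactly on the border of what we need, since
\begin{equation}
\label{eq:border}
  \sum_{v \in T} \frac{\norm{v-p_1}^2}{\theta_v}
  = \frac{1}{D(p_1)} \sum_{v \in T} \lambda_v(p_1) \norm{v-p_1}^2 = 1 .
\end{equation}
For $v=r$, we get a better bound by using $u_0$ in place of $g_0$.
Let $\pi$ be the power function of the sphere through $G_1-r+u_1+u_0$.
Evaluating \eqref{eq:power} at $u_1$ and at $u_0$ gives
\[
  \lambda_r(u_1) \, \pi(r) - \varepsilon \, \pi(g_0) = D(u_1),
  \qquad
  \lambda_r(u_0) \, \pi(r) + 2\varepsilon \, \pi(g_0) = D(u_0).
\]
Eliminating $\pi(g_0)$, we obtain
\begin{equation}
\label{eq:strong}
  \gamma'_r \ge \pi(r)
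  = \frac{2D(u_1) + D(u_0)}{2\lambda_r(u_1) + \lambda_r(u_0)}
  \longrightarrow
  \frac{2D(p_1) + D(p_0)}{2\lambda_r(p_1) + \lambda_r(p_0)} .
\end{equation}
We have $\lambda_r(p(t)) = t/\gamma_r$, and $D(p(t))/t$ is strictly decreasing
in $t$ by \eqref{eq:depth}. Therefore
$D(p_0)/\lambda_r(p_0) > D(p_1)/\lambda_r(p_1)$, and the limit in
\eqref{eq:strong} is strictly larger than $\theta_r$. Together with
\eqref{eq:weak} and \eqref{eq:border}, this gives
$\sum_{v \in T} \norm{v-u_1}^2/\gamma'_v < 1$ for small $\varepsilon$,
which proves (ii).
\end{proof}

\subsection{Raising the dimension}
We obtain the assumptions of the Merging Lemma by moving one apex of the
bipyramid far away.

\begin{lemma}[Bipyramid Lemma]
\label{lem:bipyr}
If there is a two-tipped $d$-polytope with $n$ vertices, then there is a
two-tipped $(d+1)$-polytope with $n+8$ vertices.
\end{lemma}
\begin{proof}
Let $P$ have the tips $(y,R)$ and $(\bar y,\bar R)$. Place $P$ in the hyperplane
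$\R^d \times \{0\}$ with the origin in its relative interior, and let $e$ be the
last unit vector of $\R^{d+1}$. Let $Q$ be the bipyramid over $P$ with apices
$g_1 = e$ and $g_0 = -Me$, where $M$ is large. Its facets are the sets $G+g_i$,
and its ridges are the sets $K+g_i$ and $G$, where $G$ and $K$ range over the
facets and the ridges of $P$.

Every power function $\pi$ on $\R^d$ has a unique extension to a power function
on $\R^{d+1}$ that vanishes at a prescribed apex. For the apex $g_0$, this
extension is
\[
  \pi^+(p+te) = \pi(p) + t^2 + \Big( M + \frac{\pi(0)}{M} \Big) t ,
\]
and its value at $g_1$ tends to infinity with $M$. Extending $\pi_G$ and using
\eqref{eq:max}, we see that for every facet $G$ of $P$,
\begin{equation}
\label{eq:ext}
  \pi_{G+g_i} \ge \pi_G \ \text{ on } P,
  \qquad
  \pi_{G+g_0}(g_1) \to \infty \ \text{ as } M \to \infty .
\end{equation}
By the Blocking Lemma~\ref{lem:block}, the first relation implies that $K+g_i$
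is blocked whenever $K$ is blocked in $P$. The second implies that the ridges
$G$ are blocked for large $M$. So the only ridges of $Q$ that can be empty are
$R+g_i$ and $\bar R+g_i$.

We now verify the assumptions of the Merging Lemma~\ref{lem:merge} at $y$, for
an arbitrary $r \in R$. Set $\gamma_v = \pi_{H_v}(v)$ for $v \in R$.
Since \eqref{eq:tip} is strict and $g_1$ does not depend on $M$, we can choose
$\gamma_{g_1}$ so large that (II) holds. Then (I) follows from \eqref{eq:ext}
for large $M$. The ridge $B-r$ of $P$ differs from $R$. It also differs from
$\bar R$, because its vertices are adjacent to $y$. Hence it is blocked, which
gives (III). The same reasoning applies at $\bar y$.

Apply the Merging Lemma at $y$. This blocks $R+g_0$ and $R+g_1$, it makes no
ridge empty other than possibly $T = R+y$, and it gives a tip $(u_1,T)$.
The three facets involved contain $y$, so they do not contain $\bar y$.
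The facets at $\bar y$ are therefore unchanged, and (I) and (II) remain valid at
$\bar y$ by \eqref{eq:max}. The ridge in (III) remains blocked, since it is
different from $T$.

We can thus apply the Merging Lemma again at $\bar y$. This gives a tip
$(\bar u_1, \bar T)$ with $\bar T = \bar R + \bar y$. The first tip is
preserved, because $u_1$ is not adjacent to $\bar y$. All ridges other than $T$
and $\bar T$ are now blocked. Finally, $u_1$ is adjacent only to $T+g_1$, the
vertex $\bar u_1$ is adjacent only to $\bar T+g_1$, and we have created no edge
between vertices of $P$. So Condition (a) of Definition~\ref{def:tip} holds for
the new tips. We have added two apices and six stacked vertices.
\end{proof}

\begin{theorem}[Two Ears Theorem]
\label{thm:two}
For every $d \ge 2$, there is a $d$-polytope with $8d-10$ unweighted vertices in
general position that has exactly two empty ridges.
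Its Delaunay triangulation has exactly two ears.
\end{theorem}
\begin{proof}
The Hexagon Lemma~\ref{lem:hex} and the Bipyramid Lemma~\ref{lem:bipyr} give a
two-tipped $d$-polytope with $6+8(d-2)$ vertices. A small perturbation puts the
vertices in general position. It does not change the faces, since the polytope
is simplicial, and it keeps blocked ridges blocked. So at most two ridges are
empty. By the Extremal Spheres Theorem~\ref{thm:lower}, there are at least two
empty ears. Each accounts for at least one empty ridge, so both numbers are
equal to two.
\end{proof}

\section{Consequences}
\label{sec:cons}

With weights at our disposal, we can control the empty and the full ridges at
the same time. We do this by gluing two copies of a two-tipped polytope,
and we then collect the minima that follow from our results.

\subsection{Weighted vertices}
It is convenient to work with the heights, $\eta_v$, which can be prescribed
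freely by choosing the weights. For a ridge $K$, let $f_K$ be the affine function
that agrees with the heights on the two facets at $K$. A vertex $v$ is inside the
neighboring sphere iff $\eta_v < f_K(v)$, and it is outside iff
$\eta_v > f_K(v)$.

\begin{theorem}[Weighted Sharpness Theorem]
\label{thm:weighted}
For every $d \ge 2$, there is a $d$-polytope with weighted vertices in general
position that has exactly two empty and exactly $d$ full ridges.
There is another one with exactly $d$ empty and exactly two full ridges.
\end{theorem}
\begin{proof}
Take a two-tipped $d$-polytope with tips $(y,R)$ and $(\bar y,\bar R)$, and let
$F = \bar R+\bar y$. Choose affine coordinates such that the origin can be stacked
on $F$, the facet $F$ lies in the hyperplane $x_d = 1$, and the polytope lies in
$x_d \ge 1$. Writing $x = (x',x_d)$, we apply the projective map
\[
  x \mapsto \xi = (\xi', \xi_d) = \frac{(x', \, x_d-1)}{x_d}
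\]
and divide the height of each vertex by its old coordinate $x_d$.
If $f$ is affine in $x$, then $f/x_d$ is affine in $\xi$. So the image, $P_0$,
has the same blocked ridges as before. We denote its heights by $\eta_v$.

A facet other than $F$ has an inequality $a \cdot x' + a_d x_d \le b$ with
$b>0$, because the origin is beneath it. In the new coordinates, this reads
$a \cdot \xi' + b \, \xi_d \le b-a_d$, while $F$ has the inequality
$\xi_d \ge 0$. The union $P$ of $P_0$ and its mirror image in $\xi_d=0$ is
therefore described by the inequalities
\[
  a \cdot \xi' + b \, |\xi_d| \le b-a_d .
\]
Hence $P$ is a convex polytope, whose facets are those of $P_0$ other than $F$,
together with their mirror images. Moreover, every vertex not in $F$ projects
orthogonally to the relative interior of $\conv F$.
For a small $\varepsilon>0$, we give each vertex $v$ of $P_0$ and its mirror image
the height $\xi_d(v) + \varepsilon \eta_v$.

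First consider a ridge $K$ of $P$ that is not a subset of $F$, and assume by
symmetry that it belongs to $P_0$. Its two facets belong to $P_0$ as well, so its
affine function is $\xi_d + \varepsilon f_K$, with $f_K$ computed in $P_0$.
If $K \neq R$, then $K$ is blocked in $P_0$, and the same vertex blocks it in $P$.
At a vertex with $\xi_d<0$, the height exceeds this function by
$2|\xi_d| + O(\varepsilon)$. Such a vertex is outside the sphere, so $K$ is not
full.

Next consider one of the $d$ ridges $K = F-z$. Its facets are $K+v$ and the
mirror image of $K+v$, for a vertex $v \notin F$ of $P_0$.
For $\varepsilon=0$, its affine function vanishes on $K$ and has the value
$\xi_d(v)>0$ at $v$ and at the mirror image of $v$. It has the same value at their
midpoint, which lies in the relative interior of $\conv F$. The function is thus
positive at $z$, whose height is zero. So $z$ blocks $K$ for small $\varepsilon$.

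We conclude that only $R$ and its mirror image can be empty, and only the $d$
ridges in $F$ can be full. This rests on strict inequalities, so it remains true
after we perturb the heights into general position. By the Extremal Spheres
Theorem~\ref{thm:lower}, all $d+2$ ridges are indeed extremal.
Changing the signs of the heights exchanges empty and full ridges and gives the
second polytope.
\end{proof}

\subsection{Exact minima}
A bipyramid over a $(d-1)$-simplex has $d+2$ vertices and therefore at most $d+2$
different neighboring spheres. Combining this observation with
Theorems~\ref{thm:lower}, \ref{thm:two}, and \ref{thm:weighted}, we obtain the
following values.

\begin{corollary}[Minimum Corollary]
Let $d \ge 2$. Among all $d$-polytopes in general position,
\begin{enumerate}[(i)]
\item the minimum number of empty ridges is $2$, with or without weights,
\item the minimum number of distinct extremal neighboring spheres is $d+2$,
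  with or without weights,
\item the minimum number of full ridges is $2$ and the minimum number of
  extremal ridges is $d+2$, if weights are allowed.
\end{enumerate}
\end{corollary}

\section{Discussion}
\label{sec:disc}

We have shown that the two ears of a triangulated polygon are all that can be
guaranteed for the Delaunay triangulation of a convex polytope, whatever its
dimension. The dimension enters only when we count empty and full spheres
together, and then the four of the plane becomes $d+2$.

Without weights, there is no symmetry between empty and full spheres.
Our construction depends on the fact that a point close to the relative interior
of a face of positive dimension is inside every sphere through that face.
To imitate it for full spheres, we would need points outside these spheres.
What is the minimum number of full ridges of an unweighted $d$-polytope?
Is there an unweighted $d$-polytope with only $d+2$ extremal ridges,
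for every $d$?

With weights, the numbers $k$ and $\ell$ of empty and full ridges satisfy
$k \ge 2$, $\ell \ge 2$, and $k+\ell \ge d+2$, and we have realized the two
extreme pairs, $(2,d)$ and $(d,2)$. Do the pairs in between occur as well?

\end{document}
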